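# K3 surfaces violating the Hasse principle are Zariski dense in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$, we construct K3 surfaces of degree $2d$ and geometric Picard rank one that violate the Hasse principle. Those defined over number fields of a suitably bounded degree are Zariski dense in the moduli space, and the same holds for surfaces of any degree at least four in $\mathbf P^3$. We also show that, over every fixed number field, the counterexamples are Zariski dense among the del Pezzo surfaces of degree two.

## 1. Introduction

**1.1.** K3 surfaces that have points everywhere locally, but no rational point, have been known for a long time. See, for instance, D. Coray and C. Manoil [CM], or P. Corn and M. Nakahara [CN]. Such examples usually rely on additional divisors and are therefore geometrically special.

A general K3 surface has geometric Picard group $\mathbb Z$. Its algebraic Brauer classes are then constant, so a Brauer–Manin obstruction has to be transcendental. The first transcendental obstruction to the Hasse principle was found by D. Harari [Ha], on a threefold. B. Hassett and A. Várilly-Alvarado [HV] found one on a K3 surface of geometric Picard rank one, and J. Berg and A. Várilly-Alvarado [BV] gave another, of order three. Both surfaces have degree two. We know of no published example of rank one in a higher degree.

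**1.2.** For del Pezzo surfaces, more is known about the position of the counterexamples in moduli. They are Zariski dense in degree three, by A.-S. Elsenhans and J. Jahnel [EJ], and in degree four, by J. Jahnel and D. Schindler [JS].

The K3 surfaces with a primitive polarization of degree $2d$ have an irreducible coarse moduli space $\mathscr F_d$ of dimension 19. For $d>61$, it is of general type [GHS]. In this range, no family of equations with freely varying coefficients can reach the general surface. Moreover, the Bombieri–Lang conjecture predicts that $\mathscr F_d(K)$ is not Zariski dense for any number field $K$. One should therefore let the field vary and bound only its degree.

**1.3.** This leaves the following problems.

i) Does there exist, for every $d$, a K3 surface of degree $2d$ and geometric Picard rank one that violates the Hasse principle over some number field?

ii) Are such surfaces Zariski dense in $\mathscr F_d$?

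iii) What happens for smooth surfaces of degree $d$ in $\mathbf P^3$?

**1.4.** We will answer i) and ii) affirmatively and obtain the same answers in iii). For K3 surfaces, the precise statement is as follows, cf. Theorem 6.1.

*Let $K$ be a number field and $d\ge1$. For every sufficiently large odd $N$, the polarized K3 surfaces of geometric Picard rank one that are defined over an extension of $K$ of degree $N$, and violate the Hasse principle over that extension, are Zariski dense in $\mathscr F_d$.*

These surfaces do not even have a zero-cycle of degree one. The theorem also covers double planes and hypersurface sections of threefolds. For del Pezzo surfaces of degree two, no field extension is needed (Theorem 6.3). In the other cases, we make no assertion about density over a fixed field.

**1.5.** The main tool is Theorem 5.1. It says that an obstruction of a certain kind spreads from a *single* fibre of a smooth projective family to a Zariski dense set of fibres. Nothing has to be known about the birational geometry of the base or about degenerations. It is thus enough to find one counterexample in each moduli space, and this one may be special. We construct it in Sections 2 to 4, using an algebraic Brauer class, which becomes transcendental when the surface is deformed.

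The closed points in Theorem 5.1 are zeros of a function that equals $1$ on the boundary of an affine curve. This device belongs to the theory of integral points of R. Rumely [Ru] and L. Moret-Bailly [MB]. The Picard rank is controlled by a theorem of Y. André [An]. For standard facts on Brauer groups, we refer to [CTS].

## 2. Two families of surfaces

**2.1. Definition.** Let $X$ be a smooth, projective, geometrically connected variety over a number field $K$, and let $\alpha\in\operatorname{Br}(X)$.

i) We say that $\alpha$ has the *constant value* $\beta\in\operatorname{Br}(K_v)$ at a place $v$ if $\alpha(x)=\beta_E$ for every finite extension $E/K_v$ and every $x\in X(E)$.

ii) We call $X$ *obstructed, with invariant $c$,* if $X(\mathbb A_K)\neq\emptyset$, some class $\alpha$ has a constant value $\beta_v$ at every place $v$, and
$$c:=\sum_v\operatorname{inv}_v\beta_v\neq0\quad\text{in }\mathbb Q/\mathbb Z .$$

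The sum is finite, since $X$ and $\alpha$ have good reduction almost everywhere. If $x\in X$ is a closed point, the reciprocity law for $\alpha(x)$ reads $\deg(x)\cdot c=0$. Hence an obstructed variety has no zero-cycle of degree one. In particular, it violates the Hasse principle.

**2.2.** Let $K$ be any number field. Let $n$ be a prime number or $4$, and let $\ell$ be the prime dividing $n$. Choose a prime number $a\equiv1\pmod{2n}$ that is unramified in $K$. Let $L$ be the composite of $K$ with the subfield of degree $n$ of $\mathbb Q(\zeta_a)$.

Then $L/K$ is cyclic of degree $n$ and splits at all archimedean places. For $n=2$, one has $L=K(\sqrt a)$. Fix a character $\chi$ of $\operatorname{Gal}(L/K)$ of order $\ell$. As $n$ is a prime power, $\chi$ remains non-trivial over a field $E\supseteq K$ exactly when $L\otimes_KE$ is a field.

**2.3. Family I.** Let $d\geq3$. Choose for $n$ a divisor of $d$ that is an odd prime or $4$. Let $\theta\in\mathscr O_L$ generate $L/K$, and put
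$$l_j:=\theta^2(T_0-T_1)+(\theta+j)T_2+T_3,\qquad \Phi:=\prod_{j=1}^{d/n}\mathrm N_{L/K}(l_j).$$
Let $W$ be the space of forms of degree $d-2$. For $r\in W$, define $X_r\subset\mathbf P^3$ by
$$T_0T_1\,r=\Phi. \tag{1}$$
The numbers $\sigma(\theta)+j$, for $\sigma\in\operatorname{Gal}(L/K)$, are pairwise distinct, as one sees by taking traces. Hence $\Phi(0,0,T_2,T_3)$ is square-free.

**2.4. Family II.** Take $n=2$. We consider double covers $X_r\to Y$ given by
$$w^2-aq^2=Q\,r,\qquad r\in W:=H^0(Y,2R), \tag{2}$$
with one of the following two sets of data.

a) $Y=\mathbf P^2$ with coordinates $s,t,u$. For an integer $m\ge2$, the class $R$ has degree $m-1$, and
$$Q=su-t^2,\qquad q=s^m-au^m .$$

b) $Y$ is the Hirzebruch surface $\mathbf F_e$, for $e=0$ or $1$. We use homogeneous coordinates $s,t,x,y$ of bidegrees $(1,0)$, $(1,0)$, $(0,1)$, $(e,1)$. The class $R$ has bidegree $(1+e,2)$, and
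$$Q=st,\qquad q=(s^{2+e}+t^{2+e})x^2-a(s^{2-e}+t^{2-e})y^2 .$$

In both cases, $|R|$ is base point free, the curve $Q=0$ is smooth, and the set $q=Q=0$ is finite. In b), and in a) for $m=3$, the form $q$ is anticanonical. The smooth $X_r$ are then K3 surfaces.

**2.5. Lemma.** *In both families, $X_r$ is smooth for general $r$. In Family II, this is already true for $r=\rho_0^2-a\rho_1^2$ with general $\rho_0,\rho_1\in H^0(Y,R)$.*

**Proof.** We work over $\overline K$. By Bertini's theorem, only the base points of the linear systems below need attention.

In Family I, take the system spanned by $\Phi$ and $T_0T_1W$. Its base locus is $T_0T_1=\Phi=0$. At the base points on $T_0=T_1=0$, the surface is smooth because $\Phi(0,0,T_2,T_3)$ is square-free. Each of the planes $T_0=0$ and $T_1=0$ meets $X_r$ in $d$ distinct lines. A singular base point must therefore be one of their finitely many intersection points. There, $\Phi$ vanishes to order at least two and $T_0T_1$ to order one. So it suffices that $r$ does not vanish at these points.

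In Family II, write $r=\rho^+\rho^-$ with $\rho^\pm=\rho_0\pm\sqrt a\rho_1$. A general $\rho^+$ defines a smooth curve that avoids the set $q=Q=0$. The system spanned by $q^2$ and $Q\rho^+H^0(Y,R)$ has base locus $q=Q\rho^+=0$. This is a finite set, at every point of which $Q\rho^+$ vanishes to order one. Hence the branch curve $aq^2+Q\rho^+\rho^-=0$ is smooth for general $\rho^-$. $\square$

**2.6.** On the total space of the family of smooth $X_r$, consider the cyclic algebra
$$\alpha:=(\chi,T_1/T_0)\ \text{ in Family I},\qquad \alpha:=(\chi,Q/s^2)\ \text{ in Family II}.$$
A non-zero residue could occur only along a component of $T_0T_1=0$, respectively $Q=0$. By (1) and (2), the function field of such a component contains $L$. Thus all residues vanish and, by purity, $\alpha$ is a Brauer class on the total space.

Evaluation of a Brauer class is locally constant. When checking that $\alpha$ has a constant value of the form $(\chi,z)$, for $z\in K_v^*$, we may therefore restrict to points where $T_0T_1$, respectively $sQ$, is non-zero. We may also assume that $L\otimes_KE$ is a field, since otherwise $\chi_E=0$.

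**2.7. Remark.** Equation (1) is a variant in degree $d$ of the cubic norm equations of P. Swinnerton-Dyer [SD] and of [EJ]. Equation (2) is of the type used by V. A. Iskovskikh [Is]. As in [EJ], we will make the local invariants vanish at all places but one.

## 3. Unramified primes

**3.1.** Fix a finite set $S$ of primes of $K$ containing those above $2a$. In Family I, take $S$ so large that $1,\theta,\theta^2$ remain linearly independent modulo every prime outside $S$.

Coordinates of points over a non-archimedean local field will always be integral and primitive. On $\mathbf F_e$, this refers to each of the pairs $(s,t)$ and $(x,y)$. Congruences between coordinates are modulo the maximal ideal. All local statements concern those $r\in W\otimes_K K_v$ for which $X_r$ is smooth.

**3.2. Proposition** (Inert primes). *Let $v\notin S$ be inert in $L$, and let $r$ have $v$-integral coefficients. Then $\alpha$ has the constant value $0$ at $v$.*

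**Proof.** Let $E/K_v$ be finite with $L\otimes_KE$ a field. This field is unramified over $E$, so units are norms.

In Family I, suppose that $T_0T_1\equiv0$ at a point of $X_r(E)$. Then some $l_j$ vanishes modulo the maximal ideal. By the choice of $S$, this forces $T_0-T_1\equiv T_2\equiv T_3\equiv0$. So all four coordinates are non-units, a contradiction. Hence $T_1/T_0$ is a unit.

In Family II, $a$ is a non-square in the residue field of $E$. If $Q\equiv0$ then $w^2\equiv aq^2$, and so $q\equiv0$. On $\mathbf P^2$, the congruences $su\equiv t^2$ and $s^m\equiv au^m$ have only the trivial solution. On $\mathbf F_e$, if $s\equiv0$ then $q\equiv t^{2-e}(t^{2e}x^2-ay^2)\not\equiv0$, and the case $t\equiv0$ is symmetric. Hence $Q$ is a unit. $\square$

**3.3. Lemma** (Split places). *Let $v$ be any place such that $L\otimes_KK_v$ is not a field. Then $X_r(K_v)\ne\emptyset$, and $\alpha$ has the constant value $0$ at $v$.*

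**Proof.** The second assertion holds because $\chi$ is trivial over $K_v$.

In Family I, the line $T_0=l_1=0$ is defined over an extension of $K_v$ of degree at most two. If it is not defined over $K_v$, then it meets its conjugate in a $K_v$-rational point. In Family II, take a $K$-rational zero of $Q$ and put $w=\sqrt a\,q$. $\square$

**3.4. Proposition** (The distinguished prime). *Let $v_0\notin S$ be inert in $L$, with uniformizer $\pi$. There is a non-empty open subset of $W\otimes_K K_{v_0}$ on which $X_r(K_{v_0})\neq\emptyset$ and $\alpha$ has the constant value $(\chi,\pi)$. This value has order $\ell$.*

**Proof.** Let $\tau$ be the substitution in the table, and put $r':=\pi\,\tau^*r$. The open condition is that $r'$ be integral and have the indicated reduction.

| Family | $\tau$ | $r' \bmod \pi$ |
|---|---|---|
| I | $T_1\mapsto\pi T_1$ | $T_1^{d-2}$ |
| II.a) | $t\mapsto\pi t,\ u\mapsto\pi u$ | $(t^2-au^2)^{m-1}$ |
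| II.b) | $t\mapsto\pi t$ | $(t^{1+e}x^2-at^{1-e}y^2)^2$ |

We work in the new coordinates. Let $E/K_{v_0}$ be finite with $L\otimes_KE$ a field.

*Family I.* The equation becomes $T_0T_1r'=\tau^*\Phi$, and $\alpha=(\chi,\pi)+(\chi,T_1/T_0)$. If $T_0T_1$ is a unit at a point of $X_r(E)$, the second summand vanishes there.

Otherwise, some $\tau^*l_j$ is a non-unit, whence $T_0\equiv T_2\equiv T_3\equiv0$. Then $T_1$ and $r'$ are units. The equation shows that the valuation of $T_0$ is divisible by $n$, so the second summand vanishes again.

The point $(0:1:0:0)$ is a smooth point of the reduction. It lifts to $K_{v_0}$.

*Family II.* Put $q':=\tau^*q$ and $Q':=\pi^{-1}\tau^*Q$. Thus $Q'=su-\pi t^2$, respectively $Q'=st$. The equation becomes $w^2-aq'^2=Q'r'$, and $\alpha=(\chi,\pi)+(\chi,Q'/s^2)$.

Suppose that $Q'\equiv0$ at a point of $X_r(E)$. Then $q'\equiv0$. Since $q'\equiv s^m$, respectively $q'\equiv s^{2-e}(s^{2e}x^2-ay^2)$, we get $s\equiv0$. The table now shows that $r'$ is a unit. Hence $Q'$ has the same valuation as $w^2-aq'^2$, which is even. The second summand therefore vanishes at every point.

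The point with $w=s=t=0$, $u=1$, respectively with $w=s=y=0$, $t=x=1$, lies on the reduction. It is smooth, as the derivative with respect to $s$ is non-zero. It lifts to $K_{v_0}$. $\square$

## 4. Ramified primes and a first counterexample

**4.1. Proposition** (The primes in $S$). *Let $v\in S$. There is a non-empty open subset of $W\otimes_KK_v$ on which $X_r(K_v)\ne\emptyset$ and $\alpha$ has the constant value $0$.*

**Proof.** *Family I.* Extend the absolute value to $\overline K_v$. Suppose that all coefficients of $r$ have absolute value at most $\varepsilon$. Consider a point of $X_r(E)$, where $L\otimes_KE$ is a field.

At this point, $|\Phi|\le\varepsilon$, and the $n$ conjugates of each $l_j$ have the same absolute value. So, for some $j$, they are all at most $\varepsilon^{1/d}$. As linear forms, these conjugates span the same space as $T_0-T_1$, $T_2$, $T_3$. Consequently,
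$$|T_0-T_1|,\ |T_2|,\ |T_3|\le C\varepsilon^{1/d},$$
with $C$ independent of $E$. For small $\varepsilon$, it follows that $T_0$ is a unit and, by the binomial series, that $T_1/T_0$ is an $\ell$-th power in $E$. Hence $\alpha$ vanishes.

For $r=\eta^dT_0^{d-2}$ with $\eta\in K_v^*$, the point $(1:1:0:\eta)$ is a smooth point of $X_r$. Take $\eta$ small and a small neighbourhood of this $r$.

*Family II.* Choose a point of $Y(K)$, with coordinates such that $Q=1$. Consider the pairs $(\rho_0,\rho_1)$ over $K_v$ for which $aq^2+\rho_0^2-a\rho_1^2$ is a non-zero square at this point. They form an open set. It is non-empty, since we may prescribe the values $\rho_0=1$ and $\rho_1=q$ there.

By Lemma 2.5, this set contains a pair for which $r=\rho_0^2-a\rho_1^2$ gives a smooth surface. This surface has a $K_v$-rational point. On it, $Q/s^2$ is a norm from the extension by $\sqrt a$, by (2). So $\alpha=0$. Proposition A.1 provides the required neighbourhood of $r$. $\square$

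**4.2. Theorem.** *Let $K$ be any number field. In each of the families, the $r\in W$ for which $X_r$ is smooth and obstructed, with an invariant of order $\ell$, are Zariski dense in $W$.*

**Proof.** *First step.* The local invariants.

Choose an inert prime $v_0\notin S$. Consider the $r\in W$ that lie in the open sets of Propositions 3.4 and 4.1 and are integral at all other primes. By strong approximation, this set contains a coset of a lattice. It is therefore Zariski dense.

Take such an $r$ with $X_r$ smooth. Then $\alpha$ has the constant value $0$ at every $v\ne v_0$, and a constant value of order $\ell$ at $v_0$. Local points exist, except possibly at inert primes outside $S\cup\{v_0\}$.

*Second step.* The remaining local points.

Choose integers $b_i$ such that the form $H$ below cuts out a smooth, geometrically connected curve $\Gamma$ on $X_r$. General integers will do. Define $r_1\in W$ as follows.

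| Family | $H$ | $r_1$ |
|---|---|---|
| I | $T_2+b_0T_0+b_1T_1+b_3T_3$ | $HT_0^{d-3}$ |
| II.a) | $u+b_0s+b_1t$ | $Hs^{2m-3}$ |
| II.b) | $t+b_0s$ | $Hs^{1+2e}x^4$ |

All the surfaces $X_{r+zr_1}$ contain $\Gamma$. By Weil's bound and Hensel's lemma, $\Gamma$ has $K_v$-rational points for all but finitely many $v$.

Let $v\notin S\cup\{v_0\}$ be an inert prime among the exceptions. Solving the equation of $X_{r+zr_1}$ for $z$ gives a non-constant rational function on the ambient space,
$$z=\frac{\Phi-T_0T_1r}{T_0T_1r_1},\qquad\text{respectively}\qquad z=\frac{w^2-aq^2-Qr}{Qr_1}.$$
The residue field has at least three elements, so the denominator is a unit at some integral point. Near that point, the function has values in $\mathscr O_v$. Being generically submersive, it takes all values in some non-empty open set $U_v\subset\mathscr O_v$. For $z\in U_v$, the surface $X_{r+zr_1}$ has a $K_v$-rational point.

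Now choose $z\in\mathscr O_K$ in these finitely many $U_v$, and so close to $0$ at $S\cup\{v_0\}$ that the conditions of the first step persist. There are infinitely many such $z$. All but finitely many of them give a smooth surface, which is then obstructed.

Thus $r$ lies in the Zariski closure of the set in question. As the $r$ from the first step are Zariski dense, the proof is complete. $\square$

## 5. Deforming a counterexample

**5.1. Theorem.** *Let $B$ be a smooth connected variety of positive dimension over a number field $K$. Let $\mathscr X\to B$ be smooth and projective with geometrically connected fibres, and let $\rho$ be the Picard rank of the geometric generic fibre. Suppose that the fibre $X_0$ over some $b_0\in B(K)$ is obstructed, with invariant $c$.*

*Then there is an $N_0$ with the following property. Let $N\ge N_0$ be odd with $Nc\neq0$, and let $U\subset B$ be non-empty and Zariski open. Then there exist an extension $M/K$ of degree $N$ and a point $b\in U(M)$ such that $X_b$ has geometric Picard rank $\rho$ and is obstructed over $M$, with invariant $Nc$.*

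**5.2.** The proof uses the following two results.

i) (Hilbert irreducibility [La, Chapter 9].) Let $V\to\mathbf A^k_K$ be dominant and generically finite, with $V$ integral. Then the points of $\mathbf A^k(K)$ whose fibre is the spectrum of a field are Zariski dense. For $k=1$, they include infinitely many positive rational integers.

ii) (André [An], in the form of [MP, Section 8].) For a smooth proper family over an integral $K$-variety $V$, there is a dominant, generically finite morphism $V'\to V$, with $V'$ integral, having the following property. At every closed point of $V$ whose fibre in $V'$ is the spectrum of a field, the geometric Picard rank equals the generic one.

**5.3. Proof of Theorem 5.1.** Let $\alpha$ and $\beta_v$ be as in Definition 2.1.

*First step.* Extending the Brauer class.

Lift $\alpha$ to $H^2(X_0,\mu_\nu)$, where $\nu$ is its order. By proper base change, the lift extends to the family over the henselization of $B$ at $b_0$. Hence there are an étale morphism $T\to B$, a point $t_0\in T(K)$ above $b_0$, and a class $A\in\operatorname{Br}(\mathscr X_T)$ that restricts to $\alpha$ over $t_0$.

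We take $T$ connected and affine, and embed it as a closed subvariety of an affine space with $t_0$ as the origin. Since $T$ is smooth and has a rational point, it is geometrically integral.

*Second step.* Reduction to a curve.

Apply 5.2.ii) to $T$, and then 5.2.i) to the composite of $T'\to T$ with a Noether normalization of $T$. We obtain an integer $\delta$ such that the closed points of degree at most $\delta$ with geometric Picard rank $\rho$ are Zariski dense in $T$. Choose one of them, $t_1\neq t_0$, lying above $U$.

The polynomials of degree at most $\delta+2$ that vanish at $t_0$ and $t_1$ generate the ideal of $\{t_0,t_1\}$ and define an immersion of its complement. By Bertini's theorems, $\dim T-1$ general such polynomials cut out a smooth, geometrically integral affine curve $C\subset T$ through $t_0$ and $t_1$. The Picard rank cannot drop under specialization, so the generic geometric Picard rank over $C$ is $\rho$. All but finitely many points of $C$ lie above $U$.

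Let $\overline C$ be the smooth compactification, $g$ its genus, and $Z:=\overline C\setminus C$. Bézout's theorem bounds the degree of $C$ independently of $U$. Hence $g$ and $\deg Z$ are bounded, too. We may thus fix $N_0$, independently of $U$, such that every $N=2k+1\ge N_0$ satisfies $k\ge2g+\deg Z$.

By Riemann–Roch, there are functions $f_1,f_2\in K(C)$ that are regular on $\overline C\setminus\{t_0\}$, have poles of exact orders $k$ and $k+1$ at $t_0$, and satisfy $f_1|_Z=0$. For positive integers $D$ and $\lambda$, put
$$h:=1+Df_1f_2+D\lambda f_1^2. \tag{3}$$
As $h=1$ on $Z$, all zeros of $h$ lie in $C$. We will show that, for suitable $D$ and $\lambda$, they form a closed point with the required properties.

*Third step.* The primes of good reduction.

Choose a finite set $\Sigma$ of places of $K$, containing the archimedean ones and those with $\beta_v\neq0$, such that the following holds over the ring of $\Sigma$-integers.

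- The curve $\overline C$ has a smooth projective model $\overline{\mathscr C}$, in which the closures of $t_0$ and $Z$ are disjoint. Write $\mathscr C$ for the complement of the closure of $Z$.
- The functions $f_1$ and $f_2$ are regular off the closure of $t_0$, and $f_1$ vanishes on the closure of $Z$.
- The family extends to a smooth projective family over $\mathscr C$ with geometrically connected fibres, and $A$ extends to its total space.
- The fibre over every closed point of $\mathscr C$ has a rational point.

The last condition follows from the Lang–Weil estimate, once $\Sigma$ contains all primes of small norm. Observe that $\Sigma$ does not depend on $D$ or $\lambda$.

Let $v\notin\Sigma$, let $E/K_v$ be finite, and let $t\in C(E)$ be a zero of $h$. Along the closure of $Z$, the function $h$ is regular and equal to $1$. So $t$ cannot reduce into this closure. That is, $t\in\mathscr C(\mathscr O_E)$.

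Hensel's lemma now gives $X_t(E)\ne\emptyset$. Moreover, every point of $X_t$ over a finite extension $E'/E$ extends to an $\mathscr O_{E'}$-valued point. Since $\operatorname{Br}(\mathscr O_{E'})=0$, the class $A$ has the constant value $0$ on $X_t$.

*Fourth step.* The finite primes in $\Sigma$, and the choice of $D$.

Let $v\in\Sigma$ be finite. Proposition A.1 gives a ball $\Omega_v\subset C(\overline K_v)$ around $t_0$ with the following property. If $E/K_v$ is finite and $t\in\Omega_v\cap C(E)$, then $X_t(E)\ne\emptyset$ and $A$ has the constant value $(\beta_v)_E$ on $X_t$.

The only pole of $f_i$ is $t_0$. By continuity of roots, applied to the finite morphism $f_i\colon\overline C\to\mathbf P^1$, every point at which $|f_i|_v$ is sufficiently large lies in $\Omega_v$. Thus $f_1$ and $f_2$ are bounded outside $\Omega_v$.

Fix $D$ so divisible that $|Df_1f_2|_v<1$ and $|Df_1^2|_v<1$ outside $\Omega_v$, for every finite $v\in\Sigma$. Then, whatever the integer $\lambda$ is, all zeros of $h$ in $C(\overline K_v)$ lie in $\Omega_v$.

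*Fifth step.* The archimedean places.

There is nothing to check at a complex place. Let $v$ be real. The map $\mathscr X_C(K_v)\to C(K_v)$ is a proper submersion, and the evaluation of $A$ is locally constant. Hence there is an open interval $\Omega_v$ around $t_0$ over which the fibres have real points and $A$ takes only the value $\beta_v$.

On the compact set $\overline C(K_v)\setminus\Omega_v$, the function $f_2$ is bounded. Completing the square in (3) gives
$$h\ \ge\ 1-\frac{Df_2^2}{4\lambda}.$$
So, for large $\lambda$, all real zeros of $h$ lie in $\Omega_v$.

*Sixth step.* The choice of $\lambda$.

Put
$$\varphi:=-\frac{1+Df_1f_2}{Df_1^2}.$$
Its polar divisor is $t_0$ plus twice the zero divisor of $f_1$. Hence $\varphi\colon\overline C\to\mathbf P^1$ has degree $2k+1=N$. The zero divisor of $h=Df_1^2(\lambda-\varphi)$ is the fibre $\varphi^{-1}(\lambda)$.

Apply 5.2.ii) to $C$, and 5.2.i) to the composite of $C'\to C$ with $\varphi$. We find arbitrarily large integers $\lambda$ for which $\varphi^{-1}(\lambda)$ is a single closed point $t$ of degree $N$, lying above $U$, with $X_t$ of geometric Picard rank $\rho$.

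Take such a $\lambda$, large enough for the fifth step, and put $M:=K(t)$. The three preceding steps show that $X_t(\mathbb A_M)\neq\emptyset$, and that $A$ has the constant value $(\beta_v)_{M_w}$ on $X_t$ at every place $w\mid v$ of $M$. The sum of the invariants is
$$\sum_v\sum_{w\mid v}[M_w:K_v]\operatorname{inv}_v\beta_v=Nc\neq0 .$$
Let $b$ be the image of $t$ in $U(M)$. $\square$

## 6. The main result

**6.1. Theorem.** *Let $K$ be a number field. Consider one of the following classes of surfaces.*

a) *K3 surfaces with a primitive polarization of degree $2d$, for $d\ge1$, parametrized by $\mathscr F_d$.*

b) *Smooth members of $|\mathscr O_V(d)|$, for $d\ge3$. Here $V$ is a smooth, geometrically connected projective threefold over $K$ with $V(\mathbb A_K)\neq\emptyset$, and $\mathscr O_V(1)$ is very ample. For example, $V=\mathbf P^3$.*

c) *Smooth double planes $w^2=f(s,t,u)$, parametrized by the forms $f$ of degree $2m$, for $m\ge2$.*

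*Let $N$ be a sufficiently large odd integer, in case b) prime to $d$. Consider the surfaces in the class that are defined over an extension $M/K$ of degree $N$ and*

- *have points over every completion of $M$,*
- *have no zero-cycle of degree one over $M$, because of a Brauer–Manin obstruction,*
- *have the same geometric Picard rank as the generic member of the class.*

*These surfaces are Zariski dense in the parameter space.*

**Proof.** By Theorem 5.1, it suffices to find one obstructed member over $K$ in a smooth connected family that dominates the parameter space. Its invariant will have order $2$ in cases a) and c), and order dividing $d$ in case b).

*First step.* Double planes.

Apply Theorem 4.2 to Family II.a).

*Second step.* K3 surfaces.

For $d=1$, take the double plane with $m=3$. For $d\ge2$, write $d=2k-e$ with $e\in\{0,1\}$. Then $k>e$, so the class of bidegree $(k,1)$ on $\mathbf F_e$ is ample, with self-intersection number $d$. Let $X$ be an obstructed member of Family II.b), and let $\mathscr L$ be the pull-back of this class. Then $\mathscr L$ is ample of degree $2d$.

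We claim that $\mathscr L$ is primitive in $\operatorname{Pic}(X_{\overline K})$. The pull-back $F$ of the class $(1,0)$ satisfies $\mathscr L\cdot F=2$. So the only other possibility is $\mathscr L=2\mathscr L'$ with $\mathscr L'\cdot F=1$. As the Picard group is torsion-free, $\mathscr L'$ would be Galois invariant. Since $X(\mathbb A_K)\ne\emptyset$, the map $\operatorname{Br}(K)\to\operatorname{Br}(X)$ is injective, and $\mathscr L'$ would descend to $X$. Intersecting it with $F$ would give a zero-cycle of degree one, which is impossible.

The K3 surfaces embedded by the third power of a primitive polarization of degree $2d$ are parametrized by a smooth quasi-projective scheme. Each of its components dominates $\mathscr F_d$ [Hu1, Chapters 5 and 6]. Take for $B$ the component containing $(X,\mathscr L)$.

*Third step.* Sections of threefolds.

Let $X\subset\mathbf P^3$ be an obstructed member of Family I. This settles the case $V=\mathbf P^3$.

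In general, choose a plane $H$ with $X\cap H$ smooth, and a finite linear projection $p\colon V\to\mathbf P^3$. By Kleiman's transversality theorem, after composing $p$ with a general element of $\operatorname{PGL}_4(K)$, both $p^{-1}(X)$ and the curve $\Gamma:=p^{-1}(X\cap H)$ are smooth. They are geometrically connected, being complete intersections of ample divisors.

The translations of $\mathbf A^3=\mathbf P^3\setminus H$ fix $H$ pointwise. Hence all the surfaces $X'_z:=p^{-1}(X+z)$, for $z\in K^3$, contain $\Gamma$. This provides local points outside a finite set of places that does not depend on $z$.

At each remaining place $v$, the differences $p(y)-x$, for $y\in V(K_v)$ and $x\in X(K_v)$ with $p(y),x\notin H$, fill a non-empty open subset of $K_v^3$. Indeed, $p$ is generically étale. By weak approximation, there is a $z$ in all these open sets for which $X'_z$ is smooth.

Then $X'_z\in|\mathscr O_V(d)|$ has an adelic point. The pull-back of $\alpha$ along $X'_z\to X$ has the same constant values as $\alpha$. So $X'_z$ is obstructed. $\square$

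**6.2. Corollary.** *Among the K3 surfaces of degree $2d$, for any $d\geq1$, and among the smooth surfaces of any degree $d\ge4$ in $\mathbf P^3$, the counterexamples to the Hasse principle of geometric Picard rank one, over number fields of bounded degree, are Zariski dense. For the surfaces constructed, the Brauer–Manin obstruction is purely transcendental.*

**Proof.** The generic geometric Picard rank is one, by the theory of periods and by the Noether–Lefschetz theorem, respectively. The surfaces from Theorem 6.1 therefore have geometric Picard group $\mathbb Z$. Since $H^1(M,\mathbb Z)=0$, all their algebraic Brauer classes are constant. $\square$

**6.3. Theorem.** *Let $K$ be any number field. The del Pezzo surfaces of degree two over $K$ that violate the Hasse principle over $K$ are Zariski dense in the moduli scheme.*

**Proof.** The coarse moduli scheme is that of smooth plane quartics. By Lemma B.1, Family II.a) with $m=2$ dominates it. Now apply Theorem 4.2. $\square$

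**6.4. Remarks.**

i) Del Pezzo surfaces of degree one or at least five satisfy the Hasse principle. Theorem 6.3, together with [EJ] and [JS], thus covers all degrees in which counterexamples exist.

ii) If $d\ge5$ is prime, then every closed point on the surfaces in $\mathbf P^3$ constructed above has degree divisible by $d$.

iii) The method gives nothing for smooth hypersurfaces of dimension at least three. Their Brauer classes are all constant [PV, Appendix A], so there is no obstructed fibre to begin with.

## Appendix A. Constant values in a neighbourhood

The point of the following statement is that the neighbourhood does not depend on the extension field.

**A.1. Proposition.** *Let $k$ be a finite extension of $\mathbb Q_p$, and let $B\subset\mathbf A^r_k$ be a closed subvariety containing the origin. Let $\mathscr X\to B$ be smooth and projective, $A\in\operatorname{Br}(\mathscr X)$ a torsion class, and $\beta\in\operatorname{Br}(k)$. Suppose that $X_0(k)\ne\emptyset$ and that $A$ has the constant value $\beta$ on $X_0$.*

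*Then there is an $\varepsilon>0$ such that, for every finite extension $E/k$ and every $b\in B(E)$ with $|b|<\varepsilon$, one has $X_b(E)\ne\emptyset$ and $A(x)=\beta_E$ for all $x\in X_b(E)$.*

**Proof.** By Gabber's theorem [CTS, Section 4.2], every torsion Brauer class on a quasi-projective variety comes from an Azumaya algebra. Let $P\to\mathscr X$ be a Severi–Brauer scheme representing $A-\beta$. A point $x\in\mathscr X(E)$ lifts to $P(E)$ exactly when $A(x)=\beta_E$.

Taking closures in affine and projective spaces over $\mathscr O_k$, we obtain projective morphisms of models $\mathfrak P\to\mathfrak X\to\mathfrak B$. Let $\gamma$ be a constant as in Sublemma A.2, valid for both morphisms. Suppose that $b\equiv0\pmod{\pi^m}$, where $m>3\gamma$ and $\pi$ is a uniformizer of $k$.

Applying the sublemma to a point of $X_0(k)$ shows that $X_b(E)\ne\emptyset$. Now let $x\in X_b(E)\subset\mathfrak X(\mathscr O_E)$. The sublemma gives $x_0\in X_0(E)$ with $x_0\equiv x\pmod{\pi^{m-\gamma}}$. By assumption, $x_0$ lifts to $P(E)$, and hence to $\mathfrak P(\mathscr O_E)$. Since $m-\gamma>2\gamma$, a second application shows that $x$ lifts, too. $\square$

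**A.2. Sublemma** (cf. R. Elkik [El, Lemme 1]). *Let $\psi\colon\mathfrak Y\to\mathfrak Z$ be a morphism of $\mathscr O_k$-schemes of finite type that is smooth over $k$. There is an integer $\gamma\ge0$ with the following property.*

*Let $E/k$ be finite and $m>2\gamma$. Let $y\in\mathfrak Y(\mathscr O_E)$ and $z\in\mathfrak Z(\mathscr O_E)$ satisfy $\psi(y)\equiv z\pmod{\pi^m}$. Then there is a point $y'\in\mathfrak Y(\mathscr O_E)$ with $\psi(y')=z$ and $y'\equiv y\pmod{\pi^{m-\gamma}}$.*

**Proof.** As $\mathscr O_E$ is local, finite affine coverings reduce us to the case $\mathfrak Z=\operatorname{Spec}\Lambda$ and $\mathfrak Y=\operatorname{Spec}\Lambda[Y_1,\dots,Y_s]/I$. Let $f$ be a column vector of generators of $I$, and let $J$ be its Jacobian matrix.

After inverting $\pi$, the conormal sequence is split exact, by smoothness. Clearing denominators in a splitting gives an integer $\gamma$ and a matrix $G$ over $\Lambda[Y_1,\dots,Y_s]$ such that
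$$JGf\equiv\pi^\gamma f\pmod{I^2}.$$

Specialize the coefficients along $z$. The coordinate vector $\xi$ of $y$ then satisfies $f(\xi)\equiv0\pmod{\pi^m}$. Put $\xi_1:=\xi-\pi^{-\gamma}G(\xi)f(\xi)$. Then $\xi_1\equiv\xi\pmod{\pi^{m-\gamma}}$, and Taylor's formula gives $f(\xi_1)\equiv0\pmod{\pi^{2m-2\gamma}}$. As $2m-2\gamma>m$, the iteration converges to the required point. $\square$

## Appendix B. A lemma on plane quartics

**B.1. Lemma.** *Let $Q=su-t^2$ and $q=s^2-au^2$. Over $\overline K$, a general plane quartic is projectively equivalent to a curve $aq^2+Qr=0$, for some quadratic form $r$.*

**Proof.** Let $\mathscr T$ be the space of triples of ternary quadratic forms, and put
$$\mu(Q_1,Q_2,Q_3):=Q_2^2+Q_1Q_3 .$$
The differential of $\mu$ at $(s^2,t^2,u^2)$ is surjective, since every quartic monomial is divisible by $s^2$, $t^2$, or $u^2$. So $\mu$ is dominant. It is invariant under the connected group $\mathrm{SO}_3$ of the form $Y_2^2+Y_1Y_3$, acting on triples.

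Let $\mathscr T^\circ$ be the open set where $Q_1=0$ is a smooth conic on which $Q_2$ has four distinct zeros. Let $\mathscr D\subset\mathscr T^\circ$ be the hypersurface where these zeros form a harmonic quadruple. On the conic $Q=0$, parametrized by $(z^2:z:1)$, the form $q$ becomes $z^4-a$. Hence $(Q,q,r)\in\mathscr D$ for every $r$.

Conversely, every triple in $\mathscr D$ has, in suitable coordinates, the form $Q_1=\kappa Q$, $Q_2=\lambda q+\nu Q$ with $\kappa\lambda\neq0$. Its image under $\mu$ is then proportional to some $aq^2+Qr$. It remains to show that $\mu(\mathscr D)$ is dense.

Choose two general points on each of the two lines $q=0$. The cross-ratio of these four points varies in the pencil of conics through them. So there is a smooth conic $r=0$ in this pencil on which they are not harmonic. The element
$$(Q_1,Q_2,Q_3)\mapsto(Q_3,-Q_2,Q_1)$$
of $\mathrm{SO}_3$ then maps $(Q,q,r)\in\mathscr D$ into $\mathscr T^\circ\setminus\mathscr D$.

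Thus some irreducible component of the hypersurface $\overline{\mathscr D}$ is not invariant under $\mathrm{SO}_3$. Its translates sweep out a dense subset of $\mathscr T$. Since $\mu$ is invariant and dominant, $\mu(\mathscr D)$ is dense. $\square$
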